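\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[A short proof of the strong comparison principle]{A short proof of the strong comparison principle for subquadratic fractional $p$-Laplacian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ye and Zhang recently proved a strong comparison principle between a weak solution of a fractional $p$-Laplacian equation and its reflection, for $s\in(0,\frac12)$ and $\frac1{1-s}<p<2$. We prove their theorem by inserting one test function in the weak formulation. The solution is not perturbed, its continuity is not needed, and no weak comparison principle is used. A short additional argument extends the theorem to all $s\in(0,1)$ and $1<p<2$. We also recover their weak comparison principle, and obtain their symmetry theorem in this larger range.
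\end{abstract}

\maketitle

\section{Introduction}

The moving plane method of Alexandrov \cite{A} and Serrin \cite{Se} proves symmetry by comparing a solution with its own reflections. Following the work of Gidas-Ni-Nirenberg \cite{GNN}, Berestycki-Nirenberg \cite{BN} reduced the method to two facts: a weak comparison principle in sets of small measure, and a strong comparison principle. For the $p$-Laplacian, comparison is delicate where the gradient vanishes. The case $1<p<2$ was treated by Damascelli \cite{D} and Damascelli-Pacella \cite{DP}.

\smallskip
We are concerned with the nonlocal problem
\begin{equation}\label{main}
\begin{cases}
(-\Delta)_p^s u=f(u)&\mbox{in }\Omega,\\
u=0&\mbox{in }\R^N\setminus\Omega.
\end{cases}
\end{equation}
Write $H=\{x\in\R^N:x_N>0\}$, $x^*=(x',-x_N)$ and $u^*(x)=u(x^*)$. Moving planes for \eqref{main} lead to the inequality
\begin{equation}\label{ineq}
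\begin{cases}
(-\Delta)_p^s u-(-\Delta)_p^s u^*\ge V(x)(u-u^*)&\mbox{in }U,\\
u\ge u^*&\mbox{in }H\setminus U,
\end{cases}
\end{equation}
in an open set $U\subset H$. For $p=2$, both comparison principles for \eqref{ineq} were proved by Jarohs-Weth \cite{JW}. For $p\ne2$, Chen-Li \cite{CL} worked with $C^{1,1}_{loc}$ solutions, and Biswas-Roy-Sen \cite{BRS} treated $p>2$ under H\"older or $C^1$ assumptions.

Strong comparison is also known for two functions which are ordered in the whole of $\R^N$. Jarohs \cite{J} used barriers, under the condition $p>\frac1{1-s}$ when $p<2$. Li-Wang \cite{LW} recently covered all $s$ and $p$ for continuous sub- and supersolutions of $(-\Delta)^s_pu=0$. These results do not apply to \eqref{ineq}, since $u-u^*$ is odd in $x_N$.

\smallskip
Weak solutions of \eqref{ineq} with $1<p<2$ were studied at the same time by Ye-Zhang \cite{YZ} and Xu-Yang \cite{XY}. Both papers prove a weak comparison principle in small sets. Xu and Yang avoid strong comparison by exploiting strict inequality on a single ball, and obtain radial symmetry for all $s$ when $\Omega$ is a ball, $N\ge2$ and $f(0)\ge0$. The main theorem of Ye and Zhang, \cite[Theorem 1.3]{YZ}, is the strong comparison principle for $\frac1{1-s}<p<2$. Their proof is the only one we know of, and our purpose is to give a simpler one.

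\medskip
We keep their functional setting. Let
\[
\widetilde W^{s,p}(U)=\Big\{u\in L^p_{loc}(\R^N):\int_U\int_{\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\dd y\dd x<\infty\Big\}.
\]
A \emph{bounded weak solution} of \eqref{ineq} is a function $u\in L^\infty(\R^N)$, with $u,u^*\in\widetilde W^{s,p}(U)$, which satisfies \eqref{ineq} in the sense of Definition \ref{def}. The dimension $N\ge1$ is arbitrary.

We state the weak principle first, although we need it only for the application to symmetry. As $D\subset U$ below, it contains \cite[Theorem 1.1]{YZ}.

\begin{theorem}\label{weak}
Let $s\in(0,1)$ and $1<p<2$. There is $c_*=c_*(N,s,p)>0$ with the following property. Let $U\subset H$ be bounded and open, $V\in L^1_{loc}(U)$, $V_+\in L^\infty(U)$, and let $u$ be a bounded weak solution of \eqref{ineq}. If the set $D=\{x\in U:u(x)<u^*(x)\}$ has positive measure, then
\[
|D|^{\frac{sp}N}\|V_+\|_{L^\infty(U)}\|u\|_{L^\infty(\R^N)}^{2-p}\ge c_*.
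\]
\end{theorem}

The next result is the main one. Its last sentence is \cite[Theorem 1.3]{YZ}.

\begin{theorem}\label{strong}
Let $s\in(0,\frac12)$ and $\frac1{1-s}<p<2$. Let $U\subset H$ be open, $V\in L^\infty_{loc}(U)$, and let $u$ be a bounded weak solution of \eqref{ineq} with $u\ge u^*$ in $H$. Then either $u=u^*$ a.e.\ in $\R^N$, or $u-u^*$ has a positive essential lower bound on each compact subset of $U$. In particular, if $u\in C(\R^N)$, then $u\equiv u^*$ in $\R^N$ or $u>u^*$ at every point of $U$.
\end{theorem}

The proof in \cite{YZ} replaces $u$ by a barrier $u-\delta\mathbf 1_K-\eps g$. The effect of each perturbation on $(-\Delta)^s_pu$ and on $(-\Delta)^s_pu^*$ is estimated through a superposition formula from \cite{IMS}, a lemma from \cite{J}, and \cite[Lemma 4.1]{YZ}. Continuity is used to localize in balls shrinking to a contact point. The conclusion then comes from the weak comparison principle, which rests on the coercivity estimate of \cite[Section 3]{YZ} and an eigenvalue bound.

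We need none of these steps. With $w=u-u^*$ and any cut-off function $\eta$ in $U$, we test \eqref{ineq} itself with $\varphi=(\eps\eta-|w|)_+$, and find
\[
\gamma\int\varphi\dd x\le C\eps^{p-1}\int\varphi\dd x,
\]
where $\gamma>0$ and $C$ do not depend on $\eps$. Hence $\varphi=0$ for small $\eps$, which is the theorem. Since the left side is linear in $\varphi$, it absorbs all the other terms without any coercivity estimate or smallness of the domain.

\begin{remark}
Several ingredients have precedents. The identity \eqref{fold} below is the weak form of a splitting used by Chen-Li \cite{CL}, and appears in the proof of \cite[Lemma 2.4]{XY}. Gaining from a set on which $w$ is already positive is the idea behind the barriers of \cite{JW,J,YZ}, and our $\varphi$ is implicit in the comparison with those barriers. Li-Wang \cite[Lemma 2.7]{LW} test directly with the related function $\eta(1-w/\eps)_+$, for globally ordered pairs. The advantage of having $\eta$ inside the truncation is inequality \eqref{key}, which makes the error proportional to $\int\varphi$.
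\end{remark}

The barrier construction requires $p>\frac1{1-s}$, see \cite[Remark 1.4]{YZ}. In our approach this condition can be removed by testing also with $(\varphi-t)_+$, in the manner of De Giorgi and Stampacchia \cite{St}. To our knowledge, the resulting statement is new.

\begin{theorem}\label{full}
Theorem \ref{strong} holds for all $s\in(0,1)$ and $1<p<2$.
\end{theorem}

The symmetry theorem \cite[Theorem 1.5]{YZ} extends accordingly.

\begin{theorem}\label{sym}
Let $s\in(0,1)$, $1<p<2$ and $f\in C^{0,1}_{loc}(\R)$. Suppose that the bounded open set $\Omega$ is invariant under $x\mapsto x^*$ and convex in the direction $x_N$. Then every non-negative weak solution $u\in W_0^{s,p}(\Omega)\cap L^\infty(\R^N)$ of \eqref{main} satisfies $u=u^*$. If $u$ is also continuous and nontrivial, then it is positive in $\Omega$ and strictly decreasing in $x_N$ in $\Omega\cap H$.
\end{theorem}

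Section \ref{S2} reduces \eqref{ineq} to an inequality for $w$ alone. Theorem \ref{weak} is proved in Section \ref{S3}, Theorems \ref{strong} and \ref{full} in Section \ref{S4}, and Theorem \ref{sym} in Section \ref{S5}. The whole proof of Theorem \ref{strong} consists of Section \ref{S2} and Subsection \ref{S41}.

\section{Preliminaries}\label{S2}

\subsection{Notations and definitions}
From now on $s\in(0,1)$ and $1<p<2$. Relations between measurable functions are meant almost everywhere.
\begin{itemize}
\item $t_\pm=\max\{\pm t,0\}$ and $\cP(t)=|t|^{p-2}t$.
\item $w=u-u^*$, so that $w(y^*)=-w(y)$.
\item $k(x,y)=|x-y|^{-N-sp}$, $k^*(x,y)=k(x,y^*)$ and $\cK=k-k^*$.
\item $\rho(x)=\int_Hk^*(x,y)\dd y$ for $x\in H$.
\end{itemize}
Because $|x-y^*|^2=|x-y|^2+4x_Ny_N$, the three kernels are symmetric, $0<k^*<k$ in $H\times H$, and $\cK$ has a positive lower bound on compact subsets of $H\times H$. Moreover $\rho(x)\le\int_{|z|>x_N}|z|^{-N-sp}\dd z$, so $\rho$ is locally bounded in $H$.

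The space $W_0^{s,p}(U)$ consists of the functions $\varphi\in L^p(\R^N)$ which vanish outside $U$ and satisfy $\iint_{\R^{2N}}|\varphi(x)-\varphi(y)|^pk\dd x\dd y<\infty$. By symmetry, it is enough to check the convergence over $U\times\R^N$. For such $\varphi$ and $u\in\widetilde W^{s,p}(U)$, set
\[
\big\langle(-\Delta)^s_pu,\varphi\big\rangle=\iint_{\R^{2N}}\cP\big(u(x)-u(y)\big)\big(\varphi(x)-\varphi(y)\big)k\dd x\dd y.
\]

\begin{definition}\label{def}
The first line of \eqref{ineq} means that $Vw\in W_0^{s,p}(U)'$ and
\[
\big\langle(-\Delta)^s_pu-(-\Delta)^s_pu^*,\varphi\big\rangle\ge\int_UVw\varphi\dd x\quad\mbox{whenever }0\le\varphi\in W_0^{s,p}(U).
\]
A bounded function $u\in W_0^{s,p}(\Omega)$ is a weak solution of \eqref{main} if $\langle(-\Delta)^s_pu,\varphi\rangle=\int_\Omega f(u)\varphi\dd x$ for every $\varphi\in W_0^{s,p}(\Omega)$.
\end{definition}

\subsection{Two preliminary lemmas}
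All the theorems are trivial for $u=0$, so let $M=\|u\|_{L^\infty(\R^N)}>0$. Put $c_0=(p-1)(2M)^{p-2}$, and define the increasing function
\[
\Phi(t)=\begin{cases}2t^{p-1}&\mbox{if }t\ge0,\\ c_0t&\mbox{if }t<0.\end{cases}
\]
It records two standard bounds, which are also used in \cite{J,YZ}.

\begin{lemma}\label{elem}
If $|a|,|b|\le2M$, then $\cP(a)-\cP(b)\le\Phi(a-b)$.
\end{lemma}

\begin{proof}
We have $\cP(a)-\cP(b)=\int_b^a(p-1)|t|^{p-2}\dd t$. For $a<b$, use that the integrand is at least $c_0$. For $a\ge b$, centering the interval at $0$ can only increase the integral, which is therefore at most $2(\frac{a-b}2)^{p-1}$.
\end{proof}

\begin{lemma}\label{reduce}
Let $u$ be a bounded weak solution of \eqref{ineq} and $0\le\varphi\in W_0^{s,p}(U)$. Then
\begin{equation}\label{basic}
\frac12\int_UVw\varphi\dd x\le I(\varphi)+2\int_U\rho\,\Phi(w)\varphi\dd x,
\end{equation}
where
\[
I(\varphi)=\iint_{H\times H}\Phi\big(w(x)-w(y)\big)\big(\varphi(x)-\varphi(y)\big)_+\cK\dd x\dd y.
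\]
Both terms on the right of \eqref{basic} are well defined in $(-\infty,+\infty]$.
\end{lemma}

\begin{proof}
Let $A(x,y)=\cP(u(x)-u(y))-\cP(u^*(x)-u^*(y))$, so that $A(y,x)=-A(x,y)$. As $\varphi=0$ outside $H$, the pairing $\langle(-\Delta)^s_pu-(-\Delta)^s_pu^*,\varphi\rangle$ equals
\[
\iint_{H\times H}A(x,y)\big(\varphi(x)-\varphi(y)\big)k+2\iint_{H\times H}A(x,y^*)\varphi(x)k^*.
\]
Write $k=\cK+k^*$ in the first integral and use the antisymmetry of $A$. The pairing becomes
\begin{equation}\label{fold}
\begin{aligned}
&2\iint_{H\times H}A(x,y)\big(\varphi(x)-\varphi(y)\big)_+\cK\\
&\qquad+2\iint_{H\times H}\big(A(x,y)+A(x,y^*)\big)\varphi(x)k^*.
\end{aligned}
\end{equation}
All these integrals converge absolutely by H\"older's inequality. Indeed, $|A|^{p/(p-1)}k$ is integrable over $U\times\R^N$, and in $H\times H$ we have $\cK,k^*\le k$, while $\varphi(x)^pk^*=|\varphi(x)-\varphi(y^*)|^pk(x,y^*)$ is integrable.

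By Lemma \ref{elem}, $A(x,y)\le\Phi(w(x)-w(y))$ and
\begin{align*}
A(x,y)+A(x,y^*)&=\big[\cP(u(x)-u(y))-\cP(u^*(x)-u(y))\big]\\
&\quad+\big[\cP(u(x)-u^*(y))-\cP(u^*(x)-u^*(y))\big]\le2\Phi(w(x)).
\end{align*}
Inserting these bounds in \eqref{fold} proves the lemma.
\end{proof}

\section{Weak comparison principle}\label{S3}

The argument in this section is essentially that of Xu-Yang \cite[Theorem 1.1 and Lemma 2.5]{XY}, carried over to the present setting. It plays no part in the proof of Theorem \ref{strong}.

\begin{lemma}\label{measure}
There is $c_1=c_1(N,s,p)>0$ such that, for $x\in H$ and $D\subset H$ with $0<|D|<\infty$,
\[
\int_{H\setminus D}\cK(x,y)\dd y+\rho(x)\ge c_1|D|^{-\frac{sp}N}.
\]
\end{lemma}

\begin{proof}
Choose $r$ with $|B_r(x)|=4|D|$. At least half of this ball lies in $H$, so $|B_r(x)\cap(H\setminus D)|\ge|D|$. The left side is thus at least $\int_{H\setminus D}k\dd y\ge|D|r^{-N-sp}$.
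\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{weak}]
The function $\varphi=w_-\mathbf 1_H$ is bounded and vanishes outside $D$. For $x,y\in H$ we have $|\varphi(x)-\varphi(y)|\le|w(x)-w(y)|$ and, since $w(y^*)=-w(y)$,
\[
|\varphi(x)-\varphi(y^*)|\le|w(x)|\le\max\big\{|w(x)-w(y)|,\,|w(x)-w(y^*)|\big\}.
\]
As $k^*<k$ and $w\in\widetilde W^{s,p}(U)$, it follows that $\varphi\in W_0^{s,p}(U)$.

If $x,y\in H$ and $\varphi(x)>\varphi(y)$, then $w(x)-w(y)\le-(\varphi(x)-\varphi(y))$. So the integrand of $I(\varphi)$ is at most $-c_0(\varphi(x)-\varphi(y))_+^2\cK$. Keeping only $x\in D$ and $y\in H\setminus D$, we get from \eqref{basic} and Lemma \ref{measure}
\begin{align*}
\frac12\|V_+\|_{L^\infty(U)}\int_D\varphi^2\dd x&\ge c_0\int_D\varphi^2\Big(\int_{H\setminus D}\cK\dd y+2\rho\Big)\dd x\\
&\ge c_0c_1|D|^{-\frac{sp}N}\int_D\varphi^2\dd x.
\end{align*}
This is the assertion, with $c_*=2^{p-1}(p-1)c_1$.
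\end{proof}

\section{Strong comparison principle}\label{S4}

\subsection{The range of Ye and Zhang}\label{S41}
The condition $p>\frac1{1-s}$ means $p-1>sp$. It enters only in the last step below.

\begin{proof}[\bf Proof of Theorem \ref{strong}]
Suppose that $w$ is not zero a.e. Then $w\ge2\delta$ on some compact set $E\subset H$ with $|E|>0$, for some $\delta\in(0,1)$. Given a compact subset of $U$, take $\eta\in C_c^\infty(U)$ equal to $1$ on it, with $0\le\eta\le1$. Let $S={\rm supp}\,\eta$, and choose $\kappa>0$ with $\cK\ge\kappa$ in $S\times E$. For $0<\eps<\delta$, set
\[
\varphi=(\eps\eta-|w|)_+.
\]
This function is bounded and vanishes outside $S$. It belongs to $W_0^{s,p}(U)$, because $|\varphi(x)-\varphi(y)|\le\eps|\eta(x)-\eta(y)|+|w(x)-w(y)|$. Below, $C$ denotes constants independent of $\eps$.

Where $\varphi(x)>0$, we have $x\in S$ and $0\le w(x)<\eps$. Since $V$ and $\rho$ are bounded on $S$, \eqref{basic} gives
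\begin{equation}\label{lower}
I(\varphi)\ge-C\eps^{p-1}\int\varphi\dd x.
\end{equation}

Only the pairs $x,y\in H$ with $\varphi(x)>\varphi(y)$ contribute to $I(\varphi)$. For these, $\varphi(x)=\eps\eta(x)-w(x)$ and $\varphi(y)\ge\eps\eta(y)-w(y)$, whence
\begin{equation}\label{key}
w(x)-w(y)\le\eps|\eta(x)-\eta(y)|-\big(\varphi(x)-\varphi(y)\big).
\end{equation}
So the integrand of $I(\varphi)$ never exceeds $2\eps^{p-1}|\eta(x)-\eta(y)|^{p-1}\varphi(x)k$. If moreover $y\in E$, then $\varphi(y)=0$ and $w(x)-w(y)\le-\delta$. Hence
\begin{equation}\label{gain}
\mbox{the part of $I(\varphi)$ with $y\in E$ is at most }-\gamma\int\varphi\dd x,
\end{equation}
where $\gamma=c_0\delta\kappa|E|>0$. Altogether,
\[
I(\varphi)\le\Big(2\eps^{p-1}\sup_x\int_{\R^N}\frac{|\eta(x)-\eta(y)|^{p-1}}{|x-y|^{N+sp}}\dd y-\gamma\Big)\int\varphi\dd x.
\]
The supremum is finite, since $|\eta(x)-\eta(y)|\le C\min\{1,|x-y|\}$ and $p-1>sp$. Comparing with \eqref{lower}, we obtain $(\gamma-C\eps^{p-1})\int\varphi\dd x\le0$. For small $\eps$ this forces $\varphi=0$, that is, $w\ge\eps\eta$ in $H$.
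\end{proof}

\subsection{The whole subquadratic range}
When $p-1\le sp$, the supremum above is infinite. With the exponent $p$ in place of $p-1$, however, it is always finite. This is enough to show that $\varphi=o(\eps)$ uniformly.

\begin{proof}[\bf Proof of Theorem \ref{full}]
We keep the preceding notation. For $t\ge0$, let
\[
\varphi_t=(\eps\eta-|w|-t)_+,\qquad D_t=\{\varphi_t>0\}\subset S.
\]
The proofs of \eqref{lower}, \eqref{key} and \eqref{gain} apply to $\varphi_t$, with constants independent of $t$ and $\eps$.

Consider $x,y\in H$ with $d:=\varphi_t(x)-\varphi_t(y)>0$, and put $e=\eps|\eta(x)-\eta(y)|\le1$. Then $x\in D_t$, and \eqref{key} yields
\begin{equation}\label{point}
\Phi\big(w(x)-w(y)\big)\,d\le\Phi(e-d)\,d\le(4+2c_0)e^p-\frac{c_0}2d^2.
\end{equation}
Indeed, if $d\ge2e$, then $\Phi(e-d)\le-c_0d/2$. If $d<2e$, then $\Phi(e-d)d\le4e^p$ and $d^2\le4e^p$. Also, since $p>sp$,
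\[
\int_{D_t}\int_He^p\,\cK\dd y\dd x\le C\eps^p|D_t|.
\]

We use \eqref{point} twice, assuming $|D_t|>0$. First, apply it for $y\notin E$, dropping the negative term, and apply \eqref{gain} for $y\in E$. This gives $I(\varphi_t)\le C\eps^p|D_t|-\gamma\int\varphi_t\dd x$. By \eqref{lower}, for all $\eps$ below a threshold independent of $t$,
\begin{equation}\label{one}
\int\varphi_t\dd x\le C\eps^p|D_t|.
\end{equation}
Next, apply \eqref{point} for all $y$, keeping the negative term only for $y\in H\setminus D_t$, where $d=\varphi_t(x)$. By Lemma \ref{measure},
\[
I(\varphi_t)\le C\eps^p|D_t|-\frac{c_0}2\int_{D_t}\big(c_1|D_t|^{-\frac{sp}N}-\rho\big)\varphi_t^2\dd x.
\]
As $\varphi_t\le1$ and $\rho$ is bounded on $S$, \eqref{lower} gives $\int\varphi_t^2\dd x\le C|D_t|^{1+\frac{sp}N}$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{two}
\int\varphi_t\dd x\le C|D_t|^{1+\frac{sp}{2N}}.
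\end{equation}

Fix $q\in(1,p)$. Raise \eqref{one} and \eqref{two} to the powers $\frac qp$ and $1-\frac qp$, and multiply:
\[
\int\varphi_t\dd x\le C_1\eps^q|D_t|^{1+\theta}\quad\mbox{for all }t\ge0,\qquad\theta=\frac{s(p-q)}{2N}>0.
\]
Define $t_0=0$ and $t_{j+1}=t_j+2C_1\eps^q|D_{t_j}|^\theta$. Since $(t_{j+1}-t_j)|D_{t_{j+1}}|\le\int\varphi_{t_j}\dd x$, we have $|D_{t_{j+1}}|\le\frac12|D_{t_j}|$ (trivially so if $|D_{t_j}|=0$). Thus $|D_{t_j}|\le2^{-j}|S|$, and
\[
t_j\le C_2\eps^q\quad\mbox{for all }j,\qquad C_2=\frac{2C_1|S|^\theta}{1-2^{-\theta}}.
\]
Therefore $|D_{C_2\eps^q}|=0$, which says that $w\ge\eps\eta-C_2\eps^q$ in $H$. As $q>1$, for small $\eps$ we get $w\ge\eps/2$ on $\{\eta=1\}$.
\end{proof}

\section{Applications}\label{S5}

We follow the scheme of Berestycki-Nirenberg \cite{BN}. The treatment of possible zeros of $u$ in Step 1 is adapted from Jarohs-Weth \cite{JW}. In the range of \cite{YZ}, Theorem \ref{strong} can be used in place of Theorem \ref{full}.

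\begin{proof}[\bf Proof of Theorem \ref{sym}]
Assume $u\not\equiv0$ and let $\ell=\sup_{x\in\Omega}x_N$. For $0\le\lambda<\ell$, put
\begin{gather*}
H_\lambda=\{x_N>\lambda\},\qquad\Omega_\lambda=\Omega\cap H_\lambda,\qquad u_\lambda(x)=u(x',2\lambda-x_N),\\
w_\lambda=u_\lambda-u,\qquad m(\lambda)=|\{x\in\Omega_\lambda:w_\lambda(x)<0\}|.
\end{gather*}
The reflection of $\Omega_\lambda$ across $\partial H_\lambda$ lies in $\Omega$, and $w_\lambda=u_\lambda\ge0$ in $H_\lambda\setminus\Omega_\lambda$. So, up to a translation, $u_\lambda$ is a bounded weak solution of \eqref{ineq} in $U=\Omega_\lambda$. Here $V=(f(u_\lambda)-f(u))/w_\lambda$, with $V=0$ where $w_\lambda=0$, and $V$ is bounded uniformly in $\lambda$. By Theorem \ref{weak}, there is $m_0>0$ such that for each $\lambda$,
\begin{equation}\label{gap}
m(\lambda)=0\quad\mbox{or}\quad m(\lambda)\ge m_0.
\end{equation}

\smallskip
\noindent{\sl Step 1: $w_\lambda\not\equiv0$ for $0<\lambda<\ell$.}
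We first show that $u$ cannot vanish identically in $H_\nu$ with $0<\nu<\ell$. If it did, then for $\mu=(\nu+\ell)/2$ we would have $w_\mu\ge0$ in $H_\mu$ and $w_\mu=0$ in the nonempty open set $\Omega_\mu$. By Theorem \ref{full}, $u$ would be symmetric about $\partial H_\mu$, and hence zero. The same holds for the solution $u^*$. Now if $w_\lambda\equiv0$, then $u=0$ in $\{x_N<2\lambda-\ell\}$. Hence $u^*=0$ in $H_{\ell-\lambda}$, which we have just excluded.

\smallskip
\noindent{\sl Step 2: $m=0$ on $[0,\ell)$.}
As $|\Omega_\lambda|\to0$ when $\lambda\uparrow\ell$, \eqref{gap} shows that $m=0$ near $\ell$. Let
\[
\lambda_0=\inf\{\lambda\in(0,\ell):m=0\mbox{ on }[\lambda,\ell)\}.
\]
The map $\lambda\mapsto w_\lambda$ is continuous into $L^p(\R^N)$, so $m(\lambda_0)=0$. Suppose $\lambda_0>0$. By Step 1 and Theorem \ref{full}, $w_{\lambda_0}>0$ in $\Omega_{\lambda_0}$. For $0<\lambda<\lambda_0$ and $\tau>0$,
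\[
m(\lambda)\le|\Omega_\lambda\setminus\Omega_{\lambda_0}|+|\{x\in\Omega_{\lambda_0}:w_{\lambda_0}(x)<\tau\}|+\tau^{-p}\|w_\lambda-w_{\lambda_0}\|^p_{L^p(\R^N)}.
\]
Letting $\lambda\uparrow\lambda_0$ and then $\tau\downarrow0$, we see that $m(\lambda)\to0$. By \eqref{gap}, $m$ vanishes in a left neighborhood of $\lambda_0$, a contradiction. Thus $\lambda_0=0$.

\smallskip
In particular $u^*\ge u$ in $H$. Exchanging $u$ and $u^*$ gives $u=u^*$. Finally, let $u$ be continuous. By the two steps and Theorem \ref{full}, $w_\lambda>0$ everywhere in $\Omega_\lambda$ for $0<\lambda<\ell$. If $(x',b)\in\Omega$ and $0\le a<b$, the choice $\lambda=(a+b)/2$ gives $u(x',a)>u(x',b)\ge0$. This is the strict monotonicity, and positivity follows because $\Omega$ is open and $u=u^*$.
\end{proof}

\end{document}
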